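\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{cor}{Corollary}
\def\qed{\hfill$\square$\par\medskip}
\def\bX{\mathbf{X}}
\def\bZ{\mathbf{Z}}
\def\cK{\mathcal{K}}
\def\cV{\mathcal{V}}
\def\cS{\mathcal{S}}
\def\cH{\mathcal{H}}

\begin{document}

\begin{center}
{\large\uppercase{On the one-line words \\[0.5ex] of overlapping divergences}}
\\[3ex]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
The sum over the maximal forests of a Feynman graph is an element of Kreimer's
Hopf algebra of one-line parenthesized words. We determine, to all loop orders
in $\phi^3$-theory, $\phi^4$-theory and QED, which linear combinations of words
are obtained in this way. Besides a bound on the number of subwords of a letter
there are linear constraints, caused by overlapping divergences in
self-energies. We list them all. In the scalar theories they come from
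bipartite vacuum graphs. This yields the rank of the expansion at every loop
order. It also shows that the graph Hopf algebra of QED is not a Hopf algebra
with a basis of one-line words, whatever new primitive letters are admitted.
\end{abstract}

\section{Introduction}

Kreimer's Hopf algebra of renormalization \cite{k,ck} is built from one-line
parenthesized words, or rooted trees, whose letters are Feynman graphs without
subdivergences. A graph with overlapping divergences has several maximal
forests and is not such a word. Krajewski and Wulkenhaar \cite{kw} defined the
Hopf algebra operations on all graphs and compared the outcome with Kreimer's
algebra by means of their primitivator. Once a new primitive letter is adjoined
for each overlapping divergence, every graph becomes a linear combination of
one-line words. Kreimer \cite{k3} reached the same conclusion by a
set-theoretic argument. If the new letters are put to zero, there remains the
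expansion
\begin{equation}
\pi[\Gamma]=\sum_{F} W(\Gamma,F) \label{pi}
\end{equation}
of a graph into the words of its maximal forests $F$. It is a morphism from the
Hopf algebra of graphs to Kreimer's original algebra \cite{k3}.

These constructions lead from graphs to words. They do not say which
combinations of words come from graphs, or how much $\pi$ forgets. To our
knowledge later work has left this open. The graph algebra received its
standard form in \cite{ck2}. The lattice of subdivergences of a single graph
was studied by Figueroa and Gracia-Bond\'{\i}a \cite{fg} and by Borinsky
\cite{b}, who proved in particular that in our setting all maximal forests of a
graph have the same length. Burgunder, Delcroix-Oger and Manchon \cite{bdm}
noted that a bounded number of insertion places forces relations among trees,
which gives a necessary condition on the image of $\pi$.

In this paper we find the image exactly, for $\phi^3$-theory, $\phi^4$-theory
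and QED. For vertex graphs the only new restriction is the obvious one: a letter
with $r$ vertices has at most $r$ vertex subwords directly below it. For
self-energies there are further linear constraints. In the scalar theories all
of them descend from constraints on two-letter words, one for each bipartite
completion of a primitive graph whose two sides cannot be exchanged by an
automorphism. In QED the same mechanism acts along photon lines and along
electron loops, and the tetrahedron contributes one more infinite family. We
deduce a recursion for the rank of $\pi$. We also show that the comparison of
\cite{kw,k3} cannot be sharpened to an isomorphism with an algebra spanned by
words.

The constraints come from a telescoping sum along the chain of overlapping
subgraphs of a self-energy. That chain has been familiar since Salam
\cite{sa}. The main work is to show that there are no other constraints. We use
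the completion of a graph to a vacuum graph, as in the study of periods
\cite{s}, and the uncrossing of minimum cuts \cite{dkl}.

Section \ref{for} fixes the conventions and section \ref{ex1} gives first
examples. In section \ref{cuts} we translate maximal forests into cuts. The
theorem is in section \ref{main}, and section \ref{ex2} draws consequences. Two
longer proofs are placed in the appendix.

\section{Graphs, forests and one-line words}
\label{for}

The theory is $\phi^3$ in six dimensions, $\phi^4$ in four dimensions or QED.
The valence of its vertex is $k=3,4,3$, respectively. A \emph{graph} is a 1PI
Feynman graph with at least one loop which has the legs of the vertex (a vertex
graph) or of a propagator of some type $\tau$ (a self-energy). Legs are not
labelled, and isomorphisms respect line types and arrows. We write $|\Gamma|$
for the number of vertices and $\ell(\Gamma)$ for the number of loops.

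We make the usual conventions. Masses stay in the propagators, so shrinking a
self-energy subgraph leaves an ordinary line. In QED all closed electron loops
have even length, and subgraphs with four photon legs are not divergent. In
$\phi^4$-theory we discard graphs with a tadpole, i.e.\ a part without external
legs attached at one vertex. We also discard the subgraphs whose shrinking
would create a tadpole, see \cite{b}.

Let $\cH$ be the polynomial algebra over $\mathbf{Q}$ generated by the graphs,
with
\[
\Delta[\Gamma]=\Gamma\otimes 1+1\otimes\Gamma+\sum_\gamma\gamma\otimes\Gamma/\gamma~.
\]
The sum runs over nonempty disjoint unions of proper divergent subgraphs. This
is the algebra of \cite{kw} with the $R$-operation omitted and with holes
treated as ordinary vertices and lines.

Let $\cK$ be Kreimer's Hopf algebra of rooted trees whose letters are the
primitive graphs, i.e.\ those without subdivergences. A letter does not record
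where its subwords are inserted. We write $(W_1\dots W_r\,\gamma)$ for the word
with outermost letter $\gamma$ and unordered subwords $W_1,\dots,W_r$. The word
$W(\Gamma,F)$ in \eqref{pi} is obtained by shrinking, in each member of $F$,
the members properly contained in it.

Let $\cV$ be the span of the $\pi[\Gamma]$ for vertex graphs, $\cS_\tau$ the
span for self-energies of type $\tau$, and $\cS=\bigoplus_\tau\cS_\tau$. Then
$\pi[\cH]$ is the polynomial algebra on $\cV\oplus\cS$. Our task is to find
$\cV$ and $\cS$.

\section{Examples with several maximal forests}
\label{ex1}

Let $v,s,p$ be the one-loop vertex graph, electron self-energy and photon
self-energy of QED. The three photon self-energies with overlapping divergences
discussed in \cite{kw} have the expansions
\[
2\,((v)p)~,\qquad 2\,(((v)v)p)~,\qquad ((v)(v)p)+2\,(((v)v)p)~.
\]
Each of the three words can therefore be isolated by a combination of graphs.

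Now insert $s$ into an electron line of the first of these graphs. That line
belongs to one of the two overlapping vertex subgraphs and not to the other.
The expansion is
\begin{equation}
((v)(s)p)+(((s)v)p)~. \label{pair}
\end{equation}
These two words cannot be separated: they have equal coefficients in the
expansion of every graph. This is the first case of our constraints.

\section{Maximal forests and tight cuts}
\label{cuts}

The \emph{skeleton} of a graph is obtained by shrinking its maximal proper
self-energy subgraphs. We \emph{complete} a skeleton $\Gamma$ to a vacuum graph
$\hat\Gamma$. For a vertex graph we join the legs to a new vertex $\infty$, and
for a self-energy we join the two legs to a new line $e$.

For a set $U$ of vertices let $d(U)$ be the number of lines leaving $U$. The
set and its cut are \emph{tight} if $d(U)=k$. Two cuts \emph{cross} if each
side of one meets both sides of the other. A \emph{cut tree} is a maximal family
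of pairwise non-crossing tight cuts. It is the edge set of a tree $T$ whose
leaves are the vertices of $\hat\Gamma$. For an inner node $P$ of $T$, let
$G_P$ be the vacuum graph obtained by shrinking each branch at $P$ to a vertex.

A vacuum graph $G$ of the theory is \emph{prime} if $|G|\geq3$, every cut has at
least $k$ lines, and only the cuts around single vertices are tight. We write
$G_w$ for $G$ with the vertex $w$ removed. The triangle with doubled lines is
prime in $\phi^4$-theory. If an edge of $T$ joins two doubled triangles, each
of them divides the four lines of that cut into two pairs. We call the edge
\emph{aligned} if the two divisions agree.

\begin{prp}\label{str}
\begin{enumerate}
\item[(i)] A maximal forest of a graph consists of a maximal forest of its
skeleton and of one for each maximal proper self-energy subgraph. The word of
such a subgraph stands directly below the smallest member containing its line.
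\item[(ii)] The maximal forests of a vertex skeleton correspond to its cut
trees. Those of a self-energy skeleton correspond to pairs $(T,\varepsilon)$ of
a cut tree and an edge $\varepsilon$ on the path in $T$ between the ends of
$e$. Besides the skeleton itself, the members are the branches with more than
one vertex that point away from $\infty$ or from $\varepsilon$.
\item[(iii)] Each $G_P$ is prime. The primitive graphs are the $G_w$ with $G$
prime and, for each $\tau$, the self-energy $p_\tau$ with two vertices. The
doubled triangle is the only prime graph with multiple lines.
\item[(iv)] Glue prime graphs along a tree $T$, by removing one vertex on each
side of every inner edge and matching the free lines. Removing a vertex or
opening a line of the result gives a skeleton with cut tree $T$. If no edge is
aligned, $T$ is its only cut tree.
\end{enumerate}
\end{prp}

The proof is in the appendix. We call a skeleton \emph{plain} if it has a cut
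tree without aligned edges. For $k=3$ all skeletons are plain. For $k=4$ only
one of the three pairings of four lines is forbidden at an edge, so every tree
can be glued in a plain way.

By (i), $\pi[\Gamma]$ depends multilinearly on the expansions of the
self-energy subgraphs, and it ignores their order along a line. We fix a basis
of $\cS$ consisting of expansions of graphs and call its elements \emph{beads}.
It is enough to consider skeletons whose lines carry multisets of beads of the
appropriate type.

A \emph{vertex word} is either the bare vertex $\bullet$ or an expression
$(\bX\,B\,\gamma)$. Here $\gamma$ is a primitive vertex graph, $\bX$ is a
multiset of exactly $|\gamma|$ vertex words and $B$ is a multiset of beads. A
\emph{self-energy word} of type $\tau$ is an expression $(X\,Z\,B\,p_\tau)$
with an unordered pair of vertex words $X,Z$ and a multiset $B$ of beads that
\emph{fits} $p_\tau$. This means that the types of the beads occur among the
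lines of $p_\tau$, which only excludes photon beads on the photon self-energy.
A primitive vertex graph has lines of every type, so no such condition is
needed there.

We read these expressions as elements of $\cK$ by omitting each $\bullet$.
Apart from $\bullet$ itself they are linearly independent, by induction on the
loop number. A word with $n$ loops involves only beads with fewer loops, so a
description of $\cV$ and $\cS$ in these terms is a recursion.

\section{The relation to Kreimer's Hopf algebra}
\label{main}

Fix a line type $\tau$. Consider rational-valued functions
$C(G_w;\bX;B',B'')$ of a primitive vertex graph $G_w$, a multiset $\bX$ of
$|G|$ vertex words and two multisets of beads, of which $B'$ fits $p_\tau$. We
call $C$ a \emph{potential} if
\begin{equation}
C(G_w;\bX;B_w,B-B_w)+C(G_{w'};\bX;B_{w'},B-B_{w'})=0 \label{alt}
\end{equation}
for every prime $G$, every $\bX$, every line $e=ww'$ of type $\tau$ and every
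placement of beads $B$ on the other lines of $G$. Here $B_w$ denotes the beads
on the lines at $w$. For vertex words $X$ and $Z=(\bZ\,B''\gamma)$ we abbreviate
\begin{equation}
C(Z|X,B')=C(\gamma;\bZ+X;B',B'')~,\qquad C(\bullet|X,B')=0~. \label{abb}
\end{equation}
A potential defines a linear form $\partial C$ on self-energy words by
\[
\partial C[(X\,Z\,B\,p_\tau)]=C(Z|X,B)+C(X|Z,B)~.
\]

\begin{thm}\label{th}
\begin{enumerate}
\item[(a)] The vertex words other than $\bullet$ form a basis of $\cV$.
\item[(b)] The space $\cS_\tau$ consists of the linear combinations of
self-energy words of type $\tau$ on which all forms $\partial C$ vanish. The
map $C\mapsto\partial C$ is injective.
\end{enumerate}
\end{thm}

\noindent\textit{Proof.}
By proposition \ref{str}, the expansion of a skeleton with beads is a sum of
vertex words or of self-energy words. Given a vertex word, glue its letters in
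a plain way and put the beads of each letter on lines of that letter. The
skeleton has a single maximal forest, so the expansion is the given word. This
proves (a).

Next we show $\partial C[\pi[\Gamma]]=0$ for a self-energy skeleton with beads.
Fix a cut tree $T$. Let $\varepsilon_0,P_1,\varepsilon_1,\dots,P_r,\varepsilon_r$
be the edges and inner nodes of the path between the ends of $e$. The word of
$(T,\varepsilon_i)$ is $(X_i\,Z_i\,B_i\,p_\tau)$, where $X_i$ and $Z_i$ are the
words of the left and right sides and $B_i$ are the beads on the cut. Since
$X_0=Z_r=\bullet$,
\begin{equation}
\sum_{i=0}^r\partial C[(X_i\,Z_i\,B_i\,p_\tau)]
=\sum_{i=1}^r\big\{C(Z_{i-1}|X_{i-1},B_{i-1})+C(X_i|Z_i,B_i)\big\}~. \label{tel}
\end{equation}
In $G=G_{P_i}$ the line $e$ joins the vertex $w$ of the left branch to the
vertex $w'$ of the right branch. Let $\bX$ be the words of all branches at
$P_i$ and $B$ the beads on the lines of $G$. The $i$-th bracket in \eqref{tel}
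is then the left side of \eqref{alt}, and it vanishes. We sum over $T$.

It remains to show that every linear form vanishing on $\cS_\tau$ equals
$\partial C$ for exactly one potential. This is proposition \ref{conv} in the
appendix. As each loop order is finite-dimensional, (b) follows. \qed

Equation \eqref{alt} can be solved explicitly. Let $N_\tau(G)$ be the space of
functions $c$ on the vertices of $G$ which are invariant under automorphisms
and satisfy $c(w)+c(w')=0$ along every line of type $\tau$. Put
$n_\tau(G)=\dim N_\tau(G)$. In the scalar theories $n_\tau(G)=1$ if $G$ is
bipartite and no automorphism exchanges its sides, and $n_\tau(G)=0$ otherwise.
In QED there is one prime graph with four vertices, the \emph{tetrahedron}. It
is an electron square with two photon diagonals, and it is the completion of
$v$.

\begin{prp}\label{sol}
Equation \eqref{alt} is a separate condition for each $G$ and $\bX$. If $G$ is
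not the tetrahedron of QED, its solutions are
\[
C(G_w;\bX;B',B'')=c_{\bX,B'+B''}(w)~,\qquad c_{\bX,B}\in N_\tau(G)
\ \mbox{arbitrary}~.
\]
For the tetrahedron of QED let $\sigma$ be the line type other than $\tau$. The
solutions are the functions of $\bX$, of the $\tau$-beads in $B'+B''$ and of
the pair $(B'_\sigma,B''_\sigma)$ of multisets of $\sigma$-beads which are
antisymmetric in that pair.
\end{prp}

\noindent\textit{Proof.}
Fix $e=ww'$. Every pair $(B',B'')$ arises from a placement of beads. By
\eqref{alt}, the first term is unchanged when a bead is moved without changing
$B_w$, and also when it is moved without changing $B_{w'}$.

Suppose $G$ has no multiple lines. A bead at $w$ is then not at $w'$, and it may
be moved to any line of its type that avoids $w$ and $w'$. In the scalar
theories such a line exists because $k|G|/2>2k-1$. In QED with $|G|\geq6$ there
are at least three photon lines and six electron lines, of which at most two and
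four meet $\{w,w'\}$. In the doubled triangle we move a bead at $w$ first to
the line parallel to $e$, and then to a line at $w'$ that avoids $w$. In all
these cases $C$ depends only on $B'+B''$, and \eqref{alt} becomes the definition
of $N_\tau(G)$.

In the tetrahedron of QED the one line avoiding $w$ and $w'$ has type $\tau$,
so the argument applies to the $\tau$-beads. Every $\sigma$-line meets exactly
one of $w,w'$, and $G_w\cong G_{w'}$. Thus \eqref{alt} is the stated
antisymmetry. \qed

In the scalar theories the result has a short form. For $c\in N_\tau(G)$ let
$\lambda_c$ take the value $c(w)$ on the two-letter word $((G_w)p_\tau)$ and
vanish on all other products of words. The forms $\partial C$ are spanned by
the coefficients of $(\mathrm{id}\otimes\lambda_c)\circ\Delta$. Hence a
combination $x$ of self-energy words comes from graphs if and only if
\[
(\mathrm{id}\otimes\lambda_c)\circ\Delta[x]=0\qquad\mbox{for all $G$ and $c$}~.
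\]

We can now count. Let $m_0=1$ and let $m_n$ and $s_{\tau,n}$ be the dimensions
of $\cV$ and $\cS_\tau$ at $n\geq1$ loops. Multisets of $r$ vertex words and
multisets of $\tau$-beads have the generating series $h_r$ and $E_\tau$ given by
\[
\sum_r h_r(t)z^r=\prod_{n\geq0}(1-zt^n)^{-m_n}~,\qquad
E_\tau(t)=\prod_{n\geq1}(1-t^n)^{-s_{\tau,n}}~.
\]
Let $E$ be the product of all $E_\sigma$, and $E'_\tau$ the product over the
line types of $p_\tau$. Theorem \ref{th} and proposition \ref{sol} give the
following.

\begin{cor}\label{dim}
With sums over primitive vertex graphs $\gamma$ and prime graphs $G$,
\begin{align*}
\sum_n m_nt^n&=1+E\sum_\gamma t^{\ell(\gamma)}h_{|\gamma|}~,\\
\sum_n s_{\tau,n}t^n&=t^{k-2}E'_\tau h_2
-E\sum_G n_\tau(G)\,t^{\ell(G)-1}h_{|G|}-D_\tau~.
\end{align*}
Here $D_\tau=0$ in the scalar theories, and in QED
\[
D_\tau=\tfrac12\,t^2h_4(t)\,E_\tau(t)\,\big(E_\sigma(t)^2-E_\sigma(t^2)\big)~,
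\qquad\sigma\neq\tau~.
\]
\end{cor}

Subtracting these dimensions from the number of graphs gives the number of
independent combinations of graphs annihilated by $\pi$.

\section{Examples, primitive elements and an obstruction}
\label{ex2}

For the photon self-energy at three loops the term $t\,E'_\tau h_2$ counts ten
words. The only constraint is the tetrahedron potential with
$\bX=\{\bullet,\bullet,\bullet,\bullet\}$ and the single bead $s$. It says that
the two words in \eqref{pair} have equal coefficients. The rank of $\pi$ is
therefore nine.

A constraint on two-letter words appears at four loops. Let $G$ be an electron
loop with vertices $0,\dots,7$ and photons from $i$ to $i+3$ modulo $8$ for even
$i$. The underlying graph is the cube, which is prime. The automorphisms are
the rotations by an even number of steps, so $c(i)=(-1)^i$ spans $N_\tau(G)$
for both types. Thus $((G_0)p)$ and $((G_1)p)$ always have equal coefficients.
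The same holds with $s$ in place of $p$.

The constraints are not empty in the scalar theories either. The Gray graph
($k=3$) and the Folkman graph ($k=4$) are bipartite and edge-transitive but not
vertex-transitive \cite{bo,f}. They are prime, because a connected
edge-transitive graph other than a cycle has only trivial minimum cuts
\cite{t}. Hence $n_\tau(G)=1$ for both.

We turn to primitive elements. A primitive linear combination of trees is a
combination of single letters, since the letters generate the dual pre-Lie
algebra \cite{cl}. Every primitive combination of graphs thus lies in the kernel
of $\pi$, up to graphically primitive elements. For graphs whose words have two
letters the converse holds too, because $\pi$ and the reduced coproduct then
carry the same information.

In particular, let $G$ be prime and let $G^e$ be the self-energy obtained by
opening the $\tau$-line $e=ww'$. Its reduced coproduct is
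$(G_w+G_{w'})\otimes p_\tau$. The primitivator of \cite{kw} attaches a new
letter to each of these overlapping graphs. The primitive combinations of them
that exist in $\cH$ form a space of dimension
\[
\#\{\mbox{orbits of $\tau$-lines}\}-\#\{\mbox{orbits of vertices}\}+n_\tau(G)~.
\]
In QED this is $0$ for the photon and $n_\tau(G)$ for the electron. For a
$\phi^4$ vertex skeleton the situation is simpler: by theorem \ref{th}(a) each
of its words is the expansion of a plain graph, so its overlapping divergences
can be removed inside $\cH$, modulo the kernel of $\pi$. For the chain of two
bubbles this gives the primitive element ``chain minus twice the other two-loop
vertex graph''. Examples of such combinations are known from the study of
periods \cite{p}.

Finally, one could hope that a better choice of new letters turns the embedding
of \cite{kw,k3} into an isomorphism with an algebra spanned by words. This is
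impossible.

\begin{cor}
In QED there is no injective Hopf algebra morphism $j$ from $\cH$ to a Hopf
algebra of decorated rooted trees, with letters of positive loop number, which
preserves the loop number and maps the span of the graphs onto the span of a
set of trees.
\end{cor}

\noindent\textit{Proof.}
Suppose $j$ exists. Its image is a subcoalgebra spanned by products of trees,
so it contains every letter that occurs in it. The one-loop letters
$a_1,a_2,a_3$ that occur can therefore be identified with a basis of the span of
$v,s,p$.

Let $q$ be the Hopf algebra morphism that deletes the trees containing a letter
with more than one loop. Then $q\circ j=q\circ\pi$. Indeed, if they agree below
$n\geq2$ loops, their difference on an $n$-loop graph is a primitive combination
of trees with $n$ letters, hence zero. Let $J$ be the complex span of the images
of graphs under this map. It is spanned by trees in the letters $a_i$, so it is
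stable under rescaling these letters.

It is also stable under rescaling $v,s,p$. In QED a skeleton has only one cut
tree, so all words of a graph contain each of $v,s,p$ equally often and have the
same number of letters. We thus have two maximal tori in the algebraic subgroup
of $GL_3(\mathbf{C})$ that stabilizes $J$. They are conjugate in that subgroup,
and therefore $J$ is spanned by trees in the letters $v,s,p$. But $J$ contains
\eqref{pair} and, by theorem \ref{th}, neither of its terms. \qed

Two questions remain open here. We have not treated theories with several kinds
of vertices. We have also not found the smallest number of new letters that
makes the expansion injective on graphs of arbitrary depth.

\section*{Appendix: Cut trees and completeness of the constraints}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\noindent\textit{Proof of proposition \ref{str}.}
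(i) Let $\sigma$ be a proper self-energy subgraph. Suppose a divergent subgraph
$\gamma$ meets $\sigma$ and neither contains the other. Being 1PI, $\gamma$
contains both lines attached to $\sigma$. Its legs include those of
$\gamma\cup\sigma$, which are at least two. As $\sigma$ is 1PI, at least two
more lead into the part of $\sigma$ missed by $\gamma$. This can only happen
for $k=4$, and shrinking $\gamma$ then turns the missed part into a tadpole,
which is excluded. So $\sigma$ overlaps with nothing, and (i) follows.

(ii) Take a cut of $\hat\Gamma$ and a side $U$ that does not contain $\infty$,
or does not contain both ends of $e$. Then $d(U)$ is the number of legs of the
subgraph induced on $U$. A component with one leg would contradict
irreducibility, and one with two legs would be a chain of self-energy
subgraphs. In $\phi^4$-theory the number of legs is even. Hence $d(U)\geq k$.

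If $U$ is tight, its subgraph is connected and has no bridge. Otherwise $U$
would split into two parts with $d(U_1)+d(U_2)\leq k+2<2k$. In QED it has the
legs of the vertex. Indeed, electron legs come in pairs, and three photon legs
would require an odd number of vertices, all on closed electron loops. Every
other proper subgraph has more than $k$ legs, except for a $\phi^4$ self-energy
with one line deleted, which is excluded. So the divergent subgraphs are given
by these tight sets $U$ with $|U|\geq2$.

For a vertex skeleton, two such sets are disjoint or nested exactly when their
cuts do not cross. This gives the first claim. A self-energy skeleton with more
than two vertices has a subdivergence, obtained by removing one end of $e$.
Therefore the outermost letter of each maximal forest is $p_\tau$. The forest
thus consists of a tight cut $\varepsilon$ separating the ends of $e$ and of a
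maximal forest on each side. This is the same as a cut tree containing
$\varepsilon$.

(iii) A cut of $G_P$ is a cut of $\hat\Gamma$ that crosses no member of $T$. If
it is tight, it belongs to $T$ by maximality and so surrounds a single vertex of
$G_P$. In QED the electron loops of $\hat\Gamma$ are even, since the total
number of vertices is even. They stay even when tight sets are shrunk, because
these have an odd number of vertices. Hence $G_P$ is prime, and the list of
primitive graphs follows from (ii).

Two vertices of a prime graph joined by $j\geq2$ lines form a set with
$d=2k-2j\geq k$. So $k=4$, $j=2$, and the set is tight. Its complement is then a
single vertex, and the graph is the doubled triangle.

(iv) We use the inequality
\begin{equation}
d(U\cap X)+d(U\cup X)\leq d(U)+d(X)~. \label{sub}
\end{equation}
Glue two graphs, all of whose cuts have at least $k$ lines, along a cut $X$ with
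$k$ lines. A cut that does not cross $X$ is a cut of one of the two graphs. If
$U$ crosses $X$, then $U\cap X$ and $U\cup X$ do not, and \eqref{sub} gives
$d(U)\geq k$. By induction all cuts of the glued graph have at least $k$ lines.
Electron loops remain even. Removing a vertex or opening a line therefore gives
a skeleton. A tight cut that crosses no edge of $T$ is a tight cut of one of the
prime graphs, so $T$ is a cut tree.

Now let $U$ be a tight set whose cut is not in $T$. We find an aligned edge by
induction on the number of nodes. Let $X$ be minimal among the sides of those
cuts in $T$ which $U$ crosses. By \eqref{sub}, applied to $U$ and to its
complement, the four sets
\[
X_1=X\cap U~,\quad X_2=X\setminus U~,\quad Z_1=U\setminus X~,\quad
Z_2=(X\cup U)^c
\]
are tight. Let $P$ be the node whose other branches make up $X$. By minimality
each of these branches lies in $X_1$ or in $X_2$. So $X_1$ and $X_2$ are tight
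sets of the prime graph $G_P$, and their complements there have at least two
vertices. Hence they are single vertices, and $G_P$ is the doubled triangle.

Suppose the cuts of $Z_1$ and $Z_2$ both belong to $T$. The node on the other
side of $X$ then has the three branches $X,Z_1,Z_2$ and is a doubled triangle as
well. As $X_1$, $Z_1$ and their union $U$ are tight, two lines join $X_1$ to
$Z_1$. The edge $X$ is therefore aligned. If instead one of the two cuts is not
in $T$, we shrink $X$ to a vertex and apply the induction hypothesis. \qed

\begin{prp}\label{conv}
Let $\lambda$ be a linear form on the span of the self-energy words of type
$\tau$ which vanishes on $\cS_\tau$. Then $\lambda=\partial C$ for exactly one
potential $C$.
\end{prp}

\noindent\textit{Proof.}
We draw self-energies with a left and a right end. An electron enters on the
left, and for unoriented lines both drawings are allowed. A \emph{half}
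$\tilde X$ is a bare vertex or a plain vertex skeleton with beads, with word
$X$, together with two further data: a leg of type $\tau$, regarded as
external, and beads on the other $k-1$ legs. It is a left or a right half
according to the direction of the external leg.

Given a left half $\tilde X$ and a vertex word $Z$, attach to $\tilde X$ a plain
graph with word $Z$. This gives a self-energy together with a cut tree $T$. Let
$A^L(\tilde X,Z)$ be the sum of the values of $\lambda$ on the words of those
pairs $(T,\varepsilon)$ for which $\varepsilon$ lies in $\tilde X$, including
the cut between $X$ and $Z$. In each of these words the attached graph enters
only through the subword $Z$. So $A^L$ depends only on $\tilde X$ and $Z$. We
define $A^R$ in the same way. For $Z=\bullet$ the self-energy is plain and the
sum contains all its forests, so that
\begin{equation}
A^L(\tilde X,\bullet)=A^R(\tilde X,\bullet)=0~. \label{zero}
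\end{equation}

Consider a plain self-energy with beads and a node $P$ on the path between the
ends of $e$. Write $e=ww'$ in $G=G_P$. Let $\tilde X$ be the left half formed by
the branch at $w$ and the beads on the lines at $w$. Let $\tilde Y$ be the
corresponding right half at $w'$. Let $Z$ be the word of the complement of
$\tilde X$, and $Z'$ that of the complement of $\tilde Y$. Every edge of the
path lies in exactly one of the two halves. Since the cut tree is unique and
$\lambda$ vanishes on the expansion, we get
\begin{equation}
A^L(\tilde X,Z)+A^R(\tilde Y,Z')=0~. \label{bal}
\end{equation}

\emph{Step 1: $A^L(\tilde X,Z)$ depends on $\tilde X$ only through its word $X$
and the multiset $B'$ of beads on its legs.} By \eqref{zero} we may assume
$Z=(\bZ\,B''G_w)$. Fix plain branches with words $\bZ$, a placement of $B''$,
and a line $e=ww'$ of $G$ that can be the external leg of $\tilde X$.

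If $G$ has no multiple lines, any way of attaching $\tilde X$ is plain, and no
line at $w$ other than $e$ meets $w'$. Then $\tilde Y$ does not depend on
$\tilde X$, while $Z'$ depends on it only through $X$ and $B'$. The claim
follows from \eqref{bal}.

If $G$ is the doubled triangle, one of the three inner legs of $\tilde X$ is
matched with the line parallel to $e$. Plainness forbids at most one choice of
this leg. Call the legs $l_1,l_2,l_3$, where $l_1$ and $l_2$ are allowed. With
the choice $l_1$, the pair $(\tilde Y,Z')$ depends on $\tilde X$ only through
$X$, the beads on $l_1$ and the total multiset of beads on $l_2,l_3$. By
\eqref{bal}, beads can be moved between $l_2$ and $l_3$ without changing $A^L$.
The choice $l_2$ shows the same for $l_1$ and $l_3$. We move all beads to $l_3$
and use $l_1$ again. Now $(\tilde Y,Z')$ depends only on $X$ and $B'$, which
proves the claim.

The same holds for $A^R$. We write the two functions as $C^L(Z|X,B')$ and
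$C^R(Z|X,B')$.

\emph{Step 2: they have the form \eqref{abb}.} Fix $G$, $e=ww'$, a placement of
beads and a list $X_1,\dots,X_{|G|}$ of vertex words. Every assignment of these
words to the vertices of $G$ is realized by a plain graph. By \eqref{bal}, the
value of $C^L$ with $X_i$ at $w$ is minus the value of $C^R$ with $X_j$ at $w'$,
for all $i\neq j$. Since $|G|\geq3$, neither value depends on the word that is
singled out. So $C^L$ and $C^R$ are functions of $(G_w;\bX;B',B'')$, and
\eqref{bal} reads
\begin{equation}
C^L(G_w;\bX;B_w,B-B_w)+C^R(G_{w'};\bX;B_{w'},B-B_{w'})=0~. \label{LR}
\end{equation}

\emph{Step 3: recovering $\lambda$.} Glue a left half with word $X$ to a right
half with word $Z$ in a plain way, with beads $B$ on the common lines. The sums
$A^L$ and $A^R$ together contain every forest once, except that the middle cut
is counted twice. Hence
\begin{equation}
\lambda[(X\,Z\,B\,p_\tau)]=C^L(Z|X,B)+C^R(X|Z,B)~. \label{rec}
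\end{equation}
The left side is symmetric in $X$ and $Z$. The difference $f=C^L-C^R$ therefore
satisfies $f(Z|X,B)=f(X|Z,B)$.

\emph{Step 4: descent.} Let $f$ be any function of the form \eqref{abb} with
$f(Z|X,B)=\pm f(X|Z,B)$ for all $X,Z,B$. We show $f(Z|X,B)=0$ by induction on
the loop number of $X$. For $X=\bullet$ this follows from $f(\bullet|Z,B)=0$.
Otherwise choose a vertex word $X_1$ directly below the outermost letter of $X$,
possibly $\bullet$. Let $X'$ be $X$ with $X_1$ replaced by $Z$. By \eqref{abb},
\[
f(Z|X,B)=\pm f(X|Z,B)=\pm f(X'|X_1,B)~.
\]
This vanishes because $X_1$ has fewer loops than $X$.

With the plus sign we obtain $C^L=C^R$. This common function is a potential by
\eqref{LR}, and $\lambda=\partial C$ by \eqref{rec}. With the minus sign we
obtain that $\partial C=0$ implies $C=0$. \qed

\end{document}
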